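\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\cH{\check H_1}
\def\but{\setminus}
\def\phi{\varphi}

\begin{document}

\title{Proper shape: fundamental nets versus ANR systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proper shape of locally compact separable metrizable spaces has two classical definitions.
The original one, due to Ball and Sher (1974), follows Borsuk and uses nets of maps between ambient
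absolute retracts.
The other one, due to Ball (1975), follows Fox and uses inverse systems of neighborhoods.
They agree for compacta and for ANRs, and the first category is a subcategory of the second.

We prove that the two theories are different, and that they even classify spaces differently.
There are continuum many connected $2$-dimensional locally compact separable metrizable spaces which
have the same proper shape in the sense of ANR systems, but pairwise distinct proper shapes in the sense
of Ball and Sher.
A morphism that is not represented by any fundamental net can be found with the Hawaiian earring as its
domain.

The same spaces have the same shape and pairwise distinct fine shapes, which cannot happen for compacta.
The construction is explicit and uses no axioms beyond ZFC.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways to let polyhedral or ANR neighborhoods of a space stand in for the space itself.
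Borsuk \cite{Bo1} considers sequences of maps between the ambient spaces which stabilize, up to homotopy,
on smaller and smaller neighborhoods.
Marde\v si\'c and Segal \cite{MS1} and Fox \cite{Fox} consider a separate map into each neighborhood,
and ask only that these maps agree up to homotopy.
For compacta the two methods give the same category \cite{MS1}.
The reason is that a compactum has a nested sequence of basic neighborhoods, so that the separate maps can
be merged one after another by the homotopy extension theorem.

The simplest non-compact spaces are the {\it local compacta}, that is, locally compact separable metrizable
spaces.
For them it is natural to require all maps and homotopies to be proper.
The resulting {\it proper shape theory} was founded by Ball and Sher \cite{BS}, who used Borsuk's method.
Since a local compactum usually has no countable base of neighborhoods, they replaced sequences by nets.
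Soon afterwards Ball \cite{Ba} carried the method of inverse systems over to the proper setting.
The category of Ball and Sher is naturally a subcategory of the one obtained in this way.
Whether the two coincide was not decided in \cite{Ba}, and we know of no later answer.

In this paper we show that they do not coincide, and that they have different isomorphism classes of objects.

\subsection{Proper shape}\label{intro-proper}

Let $X$ and $Y$ be closed subsets of locally compact separable absolute retracts $M$ and $N$.

A {\it proper shape morphism} $X\to Y$ is given by proper maps $f_V\colon U_V\to V$, one for each closed
neighborhood $V$ of $Y$, where $U_V$ is a closed neighborhood of $X$.
It is required that for $V'\subset V$ the restrictions of $f_{V'}$ and $f_V$ to some closed neighborhood of
$X$ be properly homotopic in $V$.
Two such families define the same morphism if for each $V$ their members $f_V$ are properly homotopic on some
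closed neighborhood of $X$.
In other words, this is a pro-morphism between the two systems of closed neighborhoods, regarded as inverse
systems in the proper homotopy category.
We will refer to the resulting theory, which is that of \cite{Ba}, simply as {\it proper shape}.

A {\it proper fundamental net} $X\to Y$ is a family of maps $f_\lambda\colon M\to N$, indexed by a directed
set, with the following property.
For each closed neighborhood $V$ of $Y$ there exist a closed neighborhood $U$ of $X$ and an index $\lambda_0$
such that $f_\lambda|_U$ is properly homotopic to $f_{\lambda_0}|_U$ in $V$ for all $\lambda\ge\lambda_0$.
The maps $f_{\lambda_0}|_U$ form a proper shape morphism, which is said to be {\it represented} by the net.
The morphisms of {\it Ball--Sher shape} \cite{BS} are the homotopy classes of proper fundamental nets, two nets
being homotopic precisely when they represent the same proper shape morphism.
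Neither theory depends on the choice of $M$ and $N$ \cite{BS}, \cite{Ba}.

If the word ``properly'' is omitted from the last definition, and $M$ and $N$ are allowed to be arbitrary
absolute retracts, we speak of a {\it fundamental net}.

\begin{maintheorem}\label{mainA}
To each set $S$ of primes one can associate a connected $2$-dimensional local compactum $Y_S$ so that

(a) all the $Y_S$ have the same proper shape (Theorem \ref{equivalence});

(b) if $Y_{S'}$ dominates $Y_S$ in Ball--Sher shape, then $S\subset S'$.
In particular, no two of the $Y_S$ have the same Ball--Sher shape.
\end{maintheorem}

Here, as usual, $X$ {\it dominates} $Y$ if some morphism $X\to Y$ has a right inverse.
By Theorem \ref{mainA} there is no isomorphism between the two categories that is the identity on objects.
On the level of morphisms the difference shows up even with a compact domain.

\begin{maintheorem}\label{mainB}
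Let $E$ be the Hawaiian earring.
For each $S\ne\emptyset$ there is a proper shape morphism $E\to Y_S$ whose underlying shape morphism is not
represented by any fundamental net.
\end{maintheorem}

\begin{example}\label{informal}
Here is a description of the spaces; the details are in \S\ref{construction}.
Let $p_0,p_1,\dots$ be a list of primes in which each prime occurs infinitely often, and let $\Sigma_n$ be the
$p_n$-adic solenoid.
Form the wedge of the $\Sigma_n$ with diameters tending to zero.
Erect over $\Sigma_n$ a cone of height $n+1$, in such a way that all the cones run along one ray and become
thinner and thinner.
Call the result $W$.

The space $Y_S$ is the union of $W$ and countably many loops $\xi_{n,k}$ through the wedge point.
If $p_n\notin S$, the loops $\xi_{n,k}$ shrink to the wedge point as $k\to\infty$.
If $p_n\in S$, they instead wind more and more times along $\Sigma_n$ and converge to it.
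Thus $Y_\emptyset$ is the wedge of $W$ and $E$.

Because of the cones, all but finitely many of the $\xi_{n,k}$ are null-homotopic in any given neighborhood of
$Y_S$.
This is why the obvious discontinuous bijection $Y_\emptyset\to Y_S$ yields a proper shape equivalence.
However, the null-homotopies of the loops near $\Sigma_n$ have to travel to the apex of the $n$-th cone.
As a result, a loop can be null-homotopic in each of two neighborhoods for two different reasons, and be
essential in their intersection.
\end{example}

The last point is what a fundamental net can detect.
A single map which sends $U$ into $V$ and $U'$ into $V'$ must send $U\cap U'$ into $V\cap V'$, whereas a family
of separate maps is under no such obligation.
In \S\ref{intersections} we turn this observation into an invariant.

\subsection{Shape and fine shape}

By {\it shape} we mean the shape of metrizable spaces in the sense of Fox \cite{Fox}, \cite{MS2}.
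By {\it Borsuk's shape} we mean his extension of shape to metrizable spaces in which the fundamental sequences are
subject to a condition on all neighborhoods of the target (see \cite{Bo2}).%
\footnote{Borsuk called it ``strong shape'', a term which has since acquired another meaning.}
All we need to know about it is that its morphisms are represented by fundamental nets indexed by the integers.
{\it Fine shape} was introduced by Melikhov \cite{Me1}.
It is stronger than shape, and for compacta it coincides with strong shape.

It is a theorem of Edwards and Hastings \cite{EH} that compacta of the same shape have the same strong shape.
So on compacta shape, Borsuk's shape and fine shape produce one and the same classification.
On local compacta they do not.

\begin{maintheorem}\label{mainC}
All the $Y_S$ have the same shape, but no two of them have the same fine shape, and no two of them have the same
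Borsuk's shape.
\end{maintheorem}

The following diagram shows the implications between the equivalence relations that we have mentioned.
By Theorems \ref{mainA} and \ref{mainC}, on local compacta no relation in the lower row implies any relation in
the upper row.
\[
\begin{tikzcd}[row sep=1.8em,column sep=1.8em]
\text{Ball--Sher shape}\dar[Rightarrow] & \text{Borsuk's shape}\dar[Rightarrow] &
\text{fine shape}\dlar[Rightarrow]\\
\text{proper shape}\rar[Rightarrow] & \text{shape} &
\end{tikzcd}
\]

\subsection{Sequences versus nets}

The closest earlier result is that of Godlewski and Nowak \cite{GN}, who showed that Borsuk's and Fox's notions
of shape differ for metrizable spaces.
That result concerns fundamental sequences, which have the evident handicap that countably many maps must serve
uncountably many neighborhoods.
Nets of arbitrary cardinality are free of this handicap, and one might have expected them to close the gap.
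The obstruction found here has nothing to do with the size of the indexing set.
It involves only two neighborhoods at a time.

The ingredients of the construction are classical.
We use the compactified mapping telescope of Milnor \cite{Mi} and Krasinkiewicz \cite{Kr}.
Mapping telescopes of shrinking wedges, such as $W$, are a familiar source of examples on the interchange of direct
and inverse limits (see \cite{Me2}).
The diagonal argument in Lemma \ref{diagonal} is the usual one for the sequential fan.

Our spaces are $2$-dimensional and not locally connected, which leaves the following.

\begin{problem}
Do proper shape and Ball--Sher shape coincide for $1$-dimensional local compacta?
Do they coincide for locally connected ones?
\end{problem}

\section{Intersections of neighborhoods}\label{intersections}

Absolute retracts and ANRs are those for metrizable spaces; see \cite{Hu} for their basic properties.
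We write $\N=\{0,1,2,\dots\}$, and $H_1$ stands for singular homology with integer coefficients.

\subsection{\v Cech homology}

Let $Y$ be a closed subset of an absolute retract $N$.
A {\it neighborhood} of $Y$ is any subset of $N$ whose interior contains $Y$.
Both the open and the closed neighborhoods are cofinal among all neighborhoods.
The \v Cech homology group
\[\cH(Y)=\varprojlim_V H_1(V)\]
is taken over all neighborhoods $V$ of $Y$.
We denote the image of $\gamma\in\cH(Y)$ in $H_1(V)$ by $\gamma_V$.
The kernels of the homomorphisms $\gamma\mapsto\gamma_V$ form a base at zero for a group topology on $\cH(Y)$.

Let $X$ be a closed subset of an absolute retract $M$.
A shape morphism $X\to Y$ is a pro-morphism between the two systems of neighborhoods in the homotopy category.
So it induces, functorially, a continuous homomorphism $\cH(X)\to\cH(Y)$.
Proper shape morphisms and fundamental nets have underlying shape morphisms, and hence also induce such
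homomorphisms.

For a prime $p$ let
\[D_p(V)=\{\gamma\in\cH(Y)\mid m\gamma_V=0\text{ for some integer $m$ not divisible by $p$}\}.\]
This is an open subgroup of $\cH(Y)$, and $V'\subset V$ implies $D_p(V')\subset D_p(V)$.

\subsection{Fundamental nets and approaching maps}

We say that a homomorphism $\phi\colon\cH(X)\to\cH(Y)$ {\it respects intersections} if one can assign to each
neighborhood $V$ of $Y$ a neighborhood $U(V)$ of $X$ so that for all $V$ and $V'$ the composition
\[\cH(X)\xrightarrow{\ \phi\ }\cH(Y)\longrightarrow H_1(V\cap V')\]
factors through $\cH(X)\to H_1\big(U(V)\cap U(V')\big)$.
In this case
\begin{equation}\label{respects}
\phi\Big(D_p\big(U(V)\cap U(V')\big)\Big)\subset D_p(V\cap V').
\end{equation}
It is enough to find such an assignment on the closed neighborhoods, or on the open ones, since an arbitrary $V$
may be replaced by a smaller neighborhood.

\begin{lemma}\label{nets}
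The homomorphism $\phi$ induced by a fundamental net $(f_\lambda)\colon X\to Y$ respects intersections.
\end{lemma}

\begin{proof}
For each closed neighborhood $V$ of $Y$ let $U(V)$ and $\lambda(V)$ be a neighborhood and an index provided by the
definition of a fundamental net.
Thus for every $\lambda\ge\lambda(V)$ the map $f_\lambda$ sends $U(V)$ into $V$, and
$(\phi\gamma)_V=(f_\lambda)_*\gamma_{U(V)}$ for all $\gamma\in\cH(X)$.

Given $V$ and $V'$, pick an index $\lambda$ above $\lambda(V)$, $\lambda(V')$ and $\lambda(V\cap V')$.
Then $f_\lambda$ sends $U=U(V)\cap U(V')$ into $V\cap V'$.
It also sends $U''=U(V\cap V')$ into $V\cap V'$.
Both $\gamma_U$ and $\gamma_{U''}$ are images of $\gamma_{U\cap U''}$, so
\[(\phi\gamma)_{V\cap V'}=(f_\lambda)_*\gamma_{U''}=(f_\lambda)_*\gamma_{U\cap U''}=(f_\lambda)_*\gamma_U.\qedhere\]
\end{proof}

We recall what we need about fine shape.
Assume that $X$ and $Y$ are Z-sets in $M$ and $N$.
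A fine shape morphism $X\to Y$ is represented by an {\it approaching map} $G\colon M\but X\to N\but Y$.
By \cite[\S2.2]{Me1}, a map $G$ is approaching if and only if
\[U(V)=G^{-1}(V\but Y)\cup X\]
is an open neighborhood of $X$ for every open neighborhood $V$ of $Y$.
By \cite[\S4.4]{Me1}, there is a functor from the fine shape category to the shape category.
It sends the class of $G$ to the morphism whose component at $V$ is the composition of a homotopy inverse of the
inclusion $U(V)\but X\subset U(V)$ with the restriction $U(V)\but X\to V$ of $G$.

\begin{lemma}\label{fine}
The homomorphism induced by a fine shape morphism respects intersections.
\end{lemma}

\begin{proof}
In the above notation $U(V)\cap U(V')=U(V\cap V')$, and the component of the shape morphism at $V\cap V'$ is defined
on this set.
\end{proof}

\subsection{Tame spaces}

Let $p$ be a prime.
We call $Y$ {\it $p$-tame} if one can assign to each neighborhood $V$ of $Y$ in $N$ an open subgroup $O(V)$ of
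$\cH(Y)$ so that
\[O(V)\cap O(V')\subset D_p(V\cap V')\qquad\text{for all $V$ and $V'$.}\]

\begin{lemma}\label{transfer}
Suppose that $\phi\colon\cH(X)\to\cH(Y)$ respects intersections, and that $\phi\psi=\mathrm{id}$ for some continuous
homomorphism $\psi\colon\cH(Y)\to\cH(X)$.
If $X$ is $p$-tame, then so is $Y$.
\end{lemma}

\begin{proof}
Let $U\mapsto O(U)$ witness that $X$ is $p$-tame, and let $V\mapsto U(V)$ witness that $\phi$ respects intersections.
Then $\psi^{-1}\big(O(U(V))\big)$ is an open subgroup of $\cH(Y)$.
If $\gamma$ belongs both to this subgroup and to the similar subgroup for $V'$, then
$\psi\gamma\in D_p\big(U(V)\cap U(V')\big)$.
By \eqref{respects} we get $\gamma=\phi\psi\gamma\in D_p(V\cap V')$.
\end{proof}

\begin{corollary}\label{invariant}
(a) The property of being $p$-tame does not depend on the ambient absolute retract.

(b) Suppose that $X$ dominates $Y$ in Ball--Sher shape, in Borsuk's shape or in fine shape.
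If $X$ is $p$-tame, then so is $Y$.
\end{corollary}

\begin{proof}
(a) Let $Y$ be closed in absolute retracts $N$ and $N'$.
The identity of $Y$ extends to maps $N\to N'$ and $N'\to N$.
Each of them, regarded as a constant net, is a fundamental net.
They represent mutually inverse shape morphisms, so Lemmas \ref{nets} and \ref{transfer} apply.

(b) A morphism $X\to Y$ and its right inverse induce continuous homomorphisms $\phi$ and $\psi$ with
$\phi\psi=\mathrm{id}$.
By Lemma \ref{nets} or Lemma \ref{fine}, $\phi$ respects intersections.
\end{proof}

\section{The spaces $Y_S$}\label{construction}

\subsection{Compactified telescopes}

Let $P=(P_0\leftarrow P_1\leftarrow\cdots)$ be an inverse sequence of compact polyhedra, where $P_0$ is a point.
Let $P_\infty$ be its limit.
The mapping telescope of $P_0\leftarrow\dots\leftarrow P_{j+1}$ retracts onto that of
$P_0\leftarrow\dots\leftarrow P_j$ by collapsing the last mapping cylinder.
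Let $T(P)$ be the inverse limit of the finite telescopes with respect to these retractions.
It is the union of the infinite telescope and $P_\infty$.
It carries a continuous {\it height} function $h\colon T(P)\to[0,\infty]$ with $h^{-1}(j)=P_j$ for
$j\in\N\cup\{\infty\}$.
Put $T_j(P)=h^{-1}([j,\infty])$.

We use the following standard facts \cite{Kr}, \cite{Mi}.
\begin{enumerate}
\item[(T1)] $T(P)$ is a compact absolute retract, and each $T_j(P)$, $j\in\N$, is a compact ANR.
\item[(T2)] The natural map $\pi_j\colon T_j(P)\to P_j$ is a deformation retraction.
Its restriction to $P_\infty$ is the projection.
For $i\ge j$ its restriction to $T_i(P)$ is $\pi_i$ followed by the bonding map.
\item[(T3)] A sequence of maps $P_j\to P'_j$ commuting with the bonding maps induces a map $T(P)\to T(P')$, which
preserves the height and commutes with the $\pi_j$.
It is an embedding if all the $P_j\to P'_j$ are embeddings.
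\end{enumerate}

\subsection{The construction}

Fix a sequence of primes $p_0,p_1,\dots$ in which each prime occurs infinitely often.

For $m,j\in\N$ let $L^m_j$ be the wedge of circles $r_n$, where $m\le n<j$; it is a point if $j\le m$.
The bonding map $L^m_{j+1}\to L^m_j$ sends $r_n$ to $r_n$ by $z\mapsto z^{p_n}$ for $n<j$, and sends $r_j$ to the
base point.
This defines an inverse sequence $L^m$.
We write $L=L^0$.
Collapsing $r_m$ gives maps $L^m_j\to L^{m+1}_j$ which commute with the bonding maps.
Let $R$ be the mapping telescope of the direct sequence
\[T(L^0)\to T(L^1)\to T(L^2)\to\cdots.\]
It is the union of the mapping cylinders $C^m$ of the maps $T(L^m)\to T(L^{m+1})$, where
$C^m\cap C^{m+1}=T(L^{m+1})$.

Now let $S$ be a set of primes.
Put
\[F_j=\{(n,k)\in\N^2\mid n<j,\ k<j\},\]
and let $K^S_j$ be the wedge of $L_j$ and of circles $x_{n,k}$, where $(n,k)\in F_j$.
The bonding map $K^S_{j+1}\to K^S_j$ is defined as follows:
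\begin{itemize}
\item on $L_{j+1}$ it is the bonding map of $L$;
\item on $x_{n,k}$ with $(n,k)\in F_j$ it is the identity;
\item on $x_{n,j}$ with $n<j$ and $p_n\in S$ it is the orientation preserving based homeomorphism onto $r_n$;
\item it sends all the remaining circles to the base point.
\end{itemize}
This defines an inverse sequence $K^S$ which contains $L$, and so $T(L)\subset T(K^S)$.
Let
\[M_S=T(K^S)\cup_{T(L)}R.\]
The height functions combine into a continuous function $h\colon M_S\to[0,\infty]$, and we put
\[Y_S=h^{-1}(\infty).\]
Thus $Y_S$ is the union of $K^S_\infty$ and the mapping telescope $W$ of $L^0_\infty\to L^1_\infty\to\cdots$.

\begin{lemma}\label{ambient}
$M_S$ is a locally compact separable absolute retract, and $Y_S$ is a closed connected $2$-dimensional subset of it.
\end{lemma}

\begin{proof}
A mapping cylinder of a map between compact ANRs is an ANR, and so is the union of two compact ANRs which meet in
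an ANR.
Hence $C^0\cup\dots\cup C^m$ is a compact ANR.
It deformation retracts onto $T(L^{m+1})$, and so is an absolute retract.
Its union with $T(K^S)$ along the absolute retract $T(L)$ is again a compact absolute retract.
The interiors of these compact absolute retracts cover $M_S$.
So $M_S$ is a locally compact separable ANR with trivial homotopy groups, and therefore an absolute retract.

The spaces $K^S_\infty$ and $L^m_\infty$ are inverse limits of connected graphs, and hence continua of dimension at
most $1$.
It follows that $Y_S$ is connected and is a countable union of compacta of dimension at most $2$.
It contains the product of an arc and an interval.
\end{proof}

Let $o\in L_\infty$ be the thread of base points.
All loops will be based at $o$.
Using (T2), we identify $\pi_1\big(T_j(K^S),o\big)$ with $\pi_1(K^S_j)$ and $\pi_1\big(T_j(L),o\big)$ with
$\pi_1(L_j)$.

For $j>\max(n,k)$ the bonding maps are the identity on the circle $x_{n,k}$.
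So this circle lifts to a loop $\xi^S_{n,k}$ in $K^S_\infty\subset Y_S$.
By the definition of the bonding maps, its class in $\pi_1\big(T_j(K^S),o\big)$ is
\begin{equation}\label{loops}
[\xi^S_{n,k}]=
\begin{cases}
x_{n,k}&\text{if }n<j\text{ and }k<j,\\[2pt]
r_n^{\,p_n^{k-j}}&\text{if }n<j\le k\text{ and }p_n\in S,\\[2pt]
1&\text{otherwise.}
\end{cases}
\end{equation}
Note that $R$ and $o$ do not depend on $S$.

\subsection{Neighborhoods}

Let $\G$ be the set of all nondecreasing functions $g\colon\N\to\N$, ordered pointwise.
It is closed under the pointwise maximum $g\vee g'$.
For $g\in\G$ let
\[C^m_g=C^m\cap h^{-1}\big([g(m),\infty]\big),\qquad R_g=\bigcup_{m\in\N}C^m_g,\qquad V^S_g=T_{g(0)}(K^S)\cup R_g.\]
Thus $C^m_g$ is the mapping cylinder of $T_{g(m)}(L^m)\to T_{g(m)}(L^{m+1})$.
Since $g$ is nondecreasing,
\begin{equation}\label{overlaps}
T_{g(0)}(K^S)\cap R_g=T_{g(0)}(L),\qquad C^m_g\cap C^{m+1}_g=T_{g(m+1)}(L^{m+1}).
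\end{equation}

\begin{lemma}\label{base}
The sets $V^S_g$ form a base of closed neighborhoods of $Y_S$ in $M_S$.
Moreover, $V^S_g\cap V^S_{g'}=V^S_{g\vee g'}$.
\end{lemma}

\begin{proof}
A point $y\in T(K^S)$ lies in $V^S_g$ if and only if $h(y)\ge g(0)$.
A point $y\in C^m\but T(L^m)$ lies in $V^S_g$ if and only if $h(y)\ge g(m)$.
This gives the formula for the intersection.
It also shows that $V^S_g$ is a neighborhood of $Y_S$.
It is closed, being a locally finite union of compacta.

Let $V$ be any neighborhood of $Y_S$.
By compactness, for each $m$ there is a $j_m$ such that $V$ contains all points of $T(K^S)\cup C^m$ of height at
least $j_m$.
If $g(m)\ge j_m$ for all $m$, then $V^S_g\subset V$.
\end{proof}

\begin{lemma}\label{extension}
Let $g\in\G$ and $j=g(0)$.
Let $Z$ be a local compactum and $i\colon R_g\to Z$ a proper map.

(a) Given any classes $\alpha_{n,k}\in\pi_1\big(Z,i(o)\big)$ for $(n,k)\in F_j$, there is an extension $V^S_g\to Z$
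of $i$ which sends each $[\xi^S_{n,k}]$, $(n,k)\in F_j$, to $\alpha_{n,k}$.

(b) Every extension $V^S_g\to Z$ of $i$ is proper.
Two such extensions which agree on the classes $[\xi^S_{n,k}]$, $(n,k)\in F_j$, are properly homotopic.
\end{lemma}

\begin{proof}
Let $B$ be a wedge of circles indexed by $F_j$, and attach it to $T_j(L)$ at $o$.
The inclusion of $T_j(L)$ and the loops $\xi^S_{n,k}$ define a map
\[u\colon T_j(L)\vee B\to T_j(K^S).\]
The composition $\pi_j u$ is the wedge of $\pi_j\colon T_j(L)\to L_j$ and the identity of $B$.
So $u$ is a homotopy equivalence.
The inclusions of $T_j(L)$ into the domain and the range of $u$ are cofibrations, since all three spaces are compact
ANRs.
Hence $u$ is a homotopy equivalence rel $T_j(L)$ \cite[Proposition 0.19]{Ha}.

By \eqref{overlaps}, $u$ extends by the identity to a homotopy equivalence $R_g\vee B\to V^S_g$ rel $R_g$.
Therefore the extensions of $i$ over $V^S_g$, up to homotopy rel $R_g$, correspond bijectively to the families
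$(\alpha_{n,k})$.
Finally, $V^S_g$ is the union of the closed set $R_g$ and a compactum.
So all extensions of $i$, and all homotopies rel $R_g$ between them, are proper.
\end{proof}

\subsection{Loops in the neighborhoods}

\begin{lemma}\label{cone}
Let $g\in\G$ and $n<j=g(0)$.
Then the $p_n^{g(n)-j}$-th power of $r_n\in\pi_1\big(T_j(L),o\big)$ is trivial in $\pi_1(R_g,o)$.
\end{lemma}

\begin{proof}
Let $d=g(n)$.
The power in question is the image of $r_n\in\pi_1\big(T_d(L),o\big)$.
Since $g(m)\le d$ for $m\le n$, the set $R_g$ contains the mapping telescope of
\[T_d(L^0)\to T_d(L^1)\to\dots\to T_d(L^{n+1}).\]
The composition of these maps kills $r_n$.
\end{proof}

For $g\in\G$ define $g^+\in\G$ by
\[g^+(m)=\max\big\{g(m),\ g(g(0))\big\}.\]

\begin{lemma}\label{almost all}
Let $g'\ge g^+$ and $(n,k)\notin F_{g'(0)}$.
Then $\xi^S_{n,k}$ is homotopic in $V^S_{g'}$ to a loop which lies in $R_{g'}$ and is null-homotopic in $R_g$.
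In particular, all but finitely many of the loops $\xi^S_{n,k}$ are null-homotopic in $V^S_g$.
\end{lemma}

\begin{proof}
Let $j=g(0)$ and $j'=g'(0)$, so that $j'\ge g(j)\ge j$.
By \eqref{loops} we may assume that $n<j'\le k$ and $p_n\in S$, since otherwise $\xi^S_{n,k}$ is null-homotopic in
$T_{j'}(K^S)$.
Then $\xi^S_{n,k}$ is homotopic in $T_{j'}(K^S)$ to a loop in $T_{j'}(L)\subset R_{g'}$ which represents the
$p_n^{k-j'}$-th power of $r_n$.

If $n\ge j$, this loop is null-homotopic in $T_j(L)\subset R_g$.
If $n<j$, it represents the $p_n^{k-j}$-th power of $r_n$ in $T_j(L)$.
In this case $k\ge j'\ge g(j)\ge g(n)$, and Lemma \ref{cone} applies.
\end{proof}

We write $x_{n,k}$ and $r_n$ also for the homology classes of these circles.

\begin{lemma}\label{homology}
Let $g\in\G$ and $j=g(0)$.
Then
\[H_1(V^S_g)\ \cong\bigoplus_{(n,k)\in F_j}\Z\,x_{n,k}\ \oplus\ \bigoplus_{n<j}\big(\Z/p_n^{g(n)-j}\big)\,r_n,\]
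where the generators are the images of those of $H_1\big(T_j(K^S)\big)=H_1(K^S_j)$.
\end{lemma}

\begin{proof}
The space $V^S_g$ is the union of the chain of compact ANRs $T_j(K^S),C^0_g,C^1_g,\dots$.
Consecutive members of the chain meet in the connected ANRs listed in \eqref{overlaps}, and other pairs are disjoint.
Also $C^m_g$ is homotopy equivalent to $L^{m+1}_{g(m)}$.
Write $A^m_i=H_1(L^m_i)$.
By the Mayer--Vietoris sequence and passage to the direct limit, $H_1(V^S_g)$ is the colimit of the diagram
\[H_1(K^S_j)\leftarrow A^0_{g(0)}\to A^1_{g(0)}\leftarrow A^1_{g(1)}\to A^2_{g(1)}\leftarrow A^2_{g(2)}\to\cdots.\]
This diagram is the direct sum of the free abelian group on the $x_{n,k}$, placed at the left end, and of the
subdiagrams spanned by $r_n$ for each $n\in\N$.

Fix $n$.
For $0\le m\le n$ let $e_m$ be the element $r_n$ of $A^m_{g(m)}$ if $n<g(m)$, and let $e_m=0$ otherwise.
The colimit of the $n$-th subdiagram is generated by $e_0,\dots,e_n$, subject to the relations
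\[e_{m+1}=p_n^{g(m+1)-g(m)}e_m\quad(0\le m<n),\qquad e_n=0.\]
If $n\ge j$, then $e_0=0$ and the colimit is trivial.
If $n<j$, it is cyclic of order $p_n^{g(n)-j}$ and is generated by $e_0$.
\end{proof}

\section{Comparison}

\subsection{Proper shape}

\begin{theorem}\label{equivalence}
For any sets of primes $S$ and $S'$ there is a proper shape equivalence $\Phi^{SS'}\colon Y_S\to Y_{S'}$.
The induced homomorphism $\cH(Y_S)\to\cH(Y_{S'})$ sends the class of $\xi^S_{n,k}$ to the class of $\xi^{S'}_{n,k}$
for all $n$ and $k$.
\end{theorem}

\begin{proof}
Let $g'\ge g$.
Call a map $V^S_{g'}\to V^{S'}_g$ {\it standard} if it restricts to the inclusion $R_{g'}\subset R_g$ and sends
$[\xi^S_{n,k}]$ to $[\xi^{S'}_{n,k}]\in\pi_1(V^{S'}_g,o)$ for all $(n,k)\in\N^2$.
The inclusions $V^S_{g'}\subset V^S_g$ are standard, and a composition of standard maps is standard.
By Lemma \ref{extension}(b) standard maps are proper, and two standard maps with the same domain and range are properly
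homotopic.

Let us show that for each $g$ there is a standard map
\[\Phi^{SS'}_g\colon V^S_{g^+}\to V^{S'}_g.\]
By Lemma \ref{extension}(a), the inclusion $R_{g^+}\subset V^{S'}_g$ extends to a map which sends $[\xi^S_{n,k}]$ to
$[\xi^{S'}_{n,k}]$ for $(n,k)\in F_{g^+(0)}$.
Suppose that $(n,k)\notin F_{g^+(0)}$.
By Lemma \ref{almost all}, $\xi^S_{n,k}$ is homotopic in $V^S_{g^+}$ to a loop in $R_{g^+}$ that is null-homotopic in
$R_g$.
So our map sends $[\xi^S_{n,k}]$ to $1$.
By the same lemma applied to $S'$, the class $[\xi^{S'}_{n,k}]$ is also trivial in $V^{S'}_g$.
Thus the map is standard.

If $g_1\ge g$, the restrictions of $\Phi^{SS'}_{g_1}$ and $\Phi^{SS'}_g$ to $V^S_{g_1^+\vee g^+}$ are both standard as
maps into $V^{S'}_g$.
Hence they are properly homotopic.
By Lemma \ref{base} this means that the maps $\Phi^{SS'}_g$ define a proper shape morphism $\Phi^{SS'}$.

The composition $\Phi^{S'S}_g\circ\Phi^{SS'}_{g^+}\colon V^S_{g^{++}}\to V^S_g$ is standard, and so is properly
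homotopic to the inclusion.
Hence $\Phi^{S'S}\Phi^{SS'}$ is the identity.
By symmetry, so is $\Phi^{SS'}\Phi^{S'S}$.
The assertion on $\cH$ holds by the definition of a standard map.
\end{proof}

\subsection{Tameness}

In this subsection $S$ is fixed and is dropped from the superscripts.
We write $\xi_{n,k}$ also for the class of this loop in $\cH(Y_S)$.

\begin{lemma}\label{diagonal}
Let $p\in S$.
Suppose that a finite set $F(V)\subset\N^2$ is assigned to each neighborhood $V$ of $Y_S$ in $M_S$.
Then there exist neighborhoods $V$ and $V'$ and a pair $(n,k)\notin F(V)\cup F(V')$ such that
$\xi_{n,k}\notin D_p(V\cap V')$.
\end{lemma}

\begin{proof}
Let $c_n\in\G$ be the constant function with value $n+1$.
For each $n\in\N$ choose $k_n\ge n+1$ such that $(n,k_n)\notin F(V_{c_n})$.
Choose $g\in\G$ such that $g(n)>k_n$ for all $n$.
Since $F(V_g)$ is finite and $p$ occurs infinitely often among the $p_n$, there is an $n\ge g(0)$ such that $p_n=p$ and
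$(n,k_n)\notin F(V_g)$.

Take $V=V_g$, $V'=V_{c_n}$ and $k=k_n$.
By Lemma \ref{base}, $V\cap V'=V_e$, where $e=g\vee c_n$.
We have $e(0)=n+1$ and $e(n)=g(n)$.
Since $n<e(0)\le k$, by \eqref{loops} the image of $\xi_{n,k}$ in $H_1(V_e)$ is $p^{k-n-1}r_n$.
By Lemma \ref{homology}, $r_n$ has order $p^{g(n)-n-1}$ in this group.
So the image of $\xi_{n,k}$ has order $p^{g(n)-k}>1$.
\end{proof}

\begin{theorem}\label{tame}
$Y_S$ is $p$-tame if and only if $p\notin S$.
\end{theorem}

\begin{proof}
Let $p\in S$, and suppose that $V\mapsto O(V)$ is any assignment of open subgroups.
Each $O(V)$ contains the kernel of $\cH(Y_S)\to H_1(V_g)$ for some $g$.
So by Lemma \ref{almost all} the set
\[F(V)=\{(n,k)\mid\xi_{n,k}\notin O(V)\}\]
is finite.
By Lemma \ref{diagonal}, $O(V)\cap O(V')\not\subset D_p(V\cap V')$ for some $V$ and $V'$.
Thus $Y_S$ is not $p$-tame.

Now let $p\notin S$.
For $\gamma\in\cH(Y_S)$ and $(n,k)\in\N^2$ let $a_{n,k}(\gamma)\in\Z$ be the coefficient of $x_{n,k}$ in
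$\gamma_{V_g}$, where $g$ is such that $(n,k)\in F_{g(0)}$ (see Lemma \ref{homology}).
This does not depend on $g$.
Indeed, for $g'\ge g$ the homomorphism $H_1(V_{g'})\to H_1(V_g)$ preserves the generators $x_{n,k}$ with
$(n,k)\in F_{g(0)}$ and sends all other generators to torsion elements.
Put
\[O_j=\{\gamma\mid a_{n,k}(\gamma)=0\text{ for all }(n,k)\in F_j\}.\]
These are open subgroups, and $O_0\supset O_1\supset\cdots$.
We claim that
\begin{equation}\label{inclusion}
O_{g(0)}\subset D_p(V_g)\qquad\text{for all }g\in\G.
\end{equation}

Let $j=g(0)$, $j'=g^+(0)=g(j)$ and $\gamma\in O_j$.
Then $\gamma_{V_{g^+}}$ is a linear combination of the $r_n$ with $n<j'$ and of the $x_{n,k}$ with
$(n,k)\in F_{j'}\but F_j$.
Consider the images of these generators in $H_1(V_g)$.
The image of $r_n$ is zero if $n\ge j$.
If $n<j$, it is $p_n^{j'-j}r_n$, which is also zero because $j'\ge g(n)$.
By \eqref{loops}, the image of $x_{n,k}$ is either zero or a multiple of $r_n$ with $p_n\in S$, and so its order is not
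divisible by $p$.
This proves \eqref{inclusion}.

For each neighborhood $V$ of $Y_S$ choose $g_V\in\G$ with $V_{g_V}\subset V$, and put $O(V)=O_{g_V(0)}$.
Given $V$ and $V'$, let $e=g_V\vee g_{V'}$.
Then $V_e\subset V\cap V'$, and by \eqref{inclusion}
\[O(V)\cap O(V')=O_{e(0)}\subset D_p(V_e)\subset D_p(V\cap V').\qedhere\]
\end{proof}

\subsection{Ball--Sher shape, Borsuk's shape and fine shape}

\begin{proof}[Proof of Theorems \ref{mainA} and \ref{mainC}]
By Lemma \ref{ambient} each $Y_S$ is a connected $2$-dimensional local compactum.
By Theorem \ref{equivalence} all of them have the same proper shape, and hence the same shape.

Suppose that $Y_{S'}$ dominates $Y_S$ in Ball--Sher shape, in Borsuk's shape or in fine shape.
Let $p$ be a prime not in $S'$.
By Theorem \ref{tame}, $Y_{S'}$ is $p$-tame.
By Corollary \ref{invariant} so is $Y_S$, and by Theorem \ref{tame} again $p\notin S$.
Thus $S\subset S'$.
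An equivalence gives domination in both directions, and hence $S=S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
In $K^\emptyset$ the wedges of the circles $x_{n,k}$ form an inverse sequence whose bonding maps collapse the new
circles.
Its limit is a copy of $E$ in $Y_\emptyset$, and the circles of this copy are the loops $\xi^\emptyset_{n,k}$.
Let $\varepsilon_{n,k}\in\cH(E)$ be their classes.
Consider the proper shape morphism
\[E\subset Y_\emptyset\xrightarrow{\ \Phi^{\emptyset S}\ }Y_S.\]
By Theorem \ref{equivalence}, the induced homomorphism $\phi$ sends $\varepsilon_{n,k}$ to $\xi^S_{n,k}$.

Suppose that the underlying shape morphism is represented by a fundamental net.
Composing the net with an extension of the identity of $Y_S$, we may assume that its maps take values in $M_S$.
By Lemma \ref{nets}, $\phi$ respects intersections; let $V\mapsto U(V)$ witness this.

Since $E$ is compact, it has a base of neighborhoods $U_0\supset U_1\supset\cdots$ in its ambient absolute retract.
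For each $V$ choose $i(V)$ with $U_{i(V)}\subset U(V)$.
Let $F(V)$ be the set of all $(n,k)$ such that $\varepsilon_{n,k}$ has a nonzero image in $H_1(U_{i(V)})$.
This set is finite, because the circles of $E$ converge to a point and an absolute retract is locally contractible.

If $(n,k)\notin F(V)\cup F(V')$, then $\varepsilon_{n,k}$ vanishes in the homology of the smaller of $U_{i(V)}$ and
$U_{i(V')}$.
Hence it vanishes in $H_1\big(U(V)\cap U(V')\big)$, and therefore $\xi^S_{n,k}$ vanishes in $H_1(V\cap V')$.
This holds for all $V$ and $V'$, which contradicts Lemma \ref{diagonal} applied to any $p\in S$.
\end{proof}

\end{document}
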